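\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand\ex{\mathrm{ex}}
\newcommand\biex{\mathrm{biex}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\eps{\varepsilon}

\title{On degree powers and heavy edges in $F$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $e_r(G)$ for the sum of the $r$th powers of the degrees of a graph $G$, and $\ex_r(n,F)$ for its maximum over $F$-free graphs on $n$ vertices. For non-bipartite $F$, Gerbner determined the order of magnitude by which $\ex_r(n,F)$ exceeds the value attained by complete $(\chi(F)-1)$-partite graphs. For large $n$ there is no excess if $F$ has a color-critical edge. We give a short, self-contained proof of this theorem, valid for every real $r\ge 1$.

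The idea is to run the degree majorization algorithm of Erd\H os and to delete, before each step, the edges that lie in many cliques. A double counting shows that only the first round of deletions has a cost.
\end{abstract}

\section{Introduction}

For a graph $G$ and a real number $r\ge 1$, put $e_r(G)=\sum_{x\in V(G)}d_G(x)^r$. Caro and Yuster \cite{cy} asked for the maximum $\ex_r(n,F)$ of this sum over the $F$-free graphs on $n$ vertices. We call the graphs attaining it \textit{extremal}. Let $t_r(n,k)$ be the maximum of $e_r$ over the complete $k$-partite graphs on $n$ vertices, where empty parts are allowed.

Erd\H os \cite{erd70} proved that the degree sequence of a $K_{k+1}$-free graph is dominated by that of a complete $k$-partite graph, hence $\ex_r(n,K_{k+1})=t_r(n,k)$. His algorithm picks a vertex of maximum degree, takes the complement of its neighborhood as the first part, and continues inside the neighborhood. For other graphs $F$ with $\chi(F)=k+1\ge 3$, the equality $\ex_r(n,F)=t_r(n,k)$ holds asymptotically, see Bollob\'as and Nikiforov \cite{bn} and Pikhurko and Taraz \cite{pt}.

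Gerbner \cite{ger} found the order of the error term. The \textit{decomposition family} $\cD(F)$ consists of the subgraphs of $F$ induced by two color classes of a proper $\chi(F)$-coloring. We write $\biex(n,F)$ for the maximum number of edges in a $\cD(F)$-free graph on $n$ vertices. An edge $e$ of $F$ is \textit{color-critical} if $\chi(F-e)<\chi(F)$. If there is such an edge, then a member of $\cD(F)$ has only one edge, so $\biex(n,F)=0$ for $n\ge |V(F)|$.

\begin{thm}[Gerbner, \cite{ger}]\label{main}
Let $\chi(F)=k+1\ge 3$ and $r\ge 1$. Then
\[\ex_r(n,F)=t_r(n,k)+\Theta\big(\biex(n,F)\,n^{r-1}\big).\]
If $F$ has a color-critical edge and $n$ is sufficiently large, then every extremal graph is complete $k$-partite.
\end{thm}

This is Theorem 1.7 of \cite{ger}, where it is stated for integer $r$, with the main term $e_r(T)$ for some complete $k$-partite graph $T$. That proof passes to counting stars, invokes a stability theorem of Gerbner and Hama Karim \cite{ghk}, adapts a structure theorem going back to Ma and Qiu \cite{mq}, and removes a set of exceptional vertices by symmetrization. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko \cite{cillp} obtained the color-critical case for real $r\ge 1$, together with a hypergraph extension, from the stability framework of Chen and Liu \cite{cl}.

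Our proof quotes no result from extremal graph theory, and it needs neither an approximate structure to start from nor a cleaning of that structure. It rests on the following inequality, which holds for all graphs and does not mention $F$.

\begin{thm}\label{ineq}
For every integer $k\ge 2$ and real $r\ge 1$ there is an $\eps>0$ with the following property. Let $G$ be a graph on $n\ge 5k$ vertices, and let $h$ be the number of its edges that lie in at least $(\eps n)^{k-1}/(k-1)!$ copies of $K_{k+1}$. Then there is a complete $k$-partite graph $T$ on $V(G)$, with all parts of order at least $\eps n$, such that
\begin{equation}\label{key}
e_r(G)\le t_r(n,k)+\big(2rh-\eps\,|E(T)\setminus E(G)|\big)n^{r-1}.
\end{equation}
\end{thm}

An averaging argument of Allen \cite{allen} gives $h=O(\biex(n,F)+1)$ when $G$ is $F$-free, and the upper bound in Theorem \ref{main} follows in a few lines. The construction for the lower bound is also taken from \cite{allen}. We include both with proofs.

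Theorem \ref{ineq} has several predecessors in the case $r=1$. Erd\H os \cite{erd69} showed that a large graph with more edges than the $k$-partite Tur\'an graph has an edge in $\Omega(n^{k-1})$ copies of $K_{k+1}$. Bollob\'as and Nikiforov \cite{joints} improved the constant and proved a stability version, and Nikiforov \cite{nik} used such edges to find graphs with a color-critical edge. Reading off stability from the slack in the algorithm of Erd\H os is an idea of F\"uredi \cite{fur}, who applied it to the number of edges of $K_{k+1}$-free graphs. Comparing unwanted edges with missing ones is a familiar last step of the stability method. Our contribution is Lemma \ref{step}, which makes such a comparison possible at every step of the algorithm.

Section \ref{two} contains the proof of Theorem \ref{ineq}, and Theorem \ref{main} is deduced from it in Section \ref{three}.

\section{The connection between degree powers and heavy edges}\label{two}

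From now on $k\ge 2$, $r\ge 1$, $n\ge 5k$ and
\[t=t_r(n,k),\qquad \alpha=(3k)^{-r-1},\qquad \eps=\frac{\alpha^r}{4rk},\qquad s=\eps n.\]
An \textit{ordered $j$-clique} is a sequence of $j$ pairwise adjacent vertices. An edge of a graph is \textit{$j$-heavy} if the common neighborhood of its endpoints in that graph contains at least $s^j$ ordered $j$-cliques. The value of $s$ stays the same when we pass to subgraphs. Thus $h$ in Theorem \ref{ineq} counts the $(k-1)$-heavy edges. Every edge is $0$-heavy, because of the empty sequence. If we delete all the $j$-heavy edges of a graph, then the remaining graph has none.

The first lemma describes one step of the algorithm.

\begin{lemma}\label{step}
Let $j\ge 1$, and let $v$ be a vertex of a graph $G$ without $j$-heavy edges. Let $U$ be the neighborhood of $v$, let $W=V(G)\setminus U$, and let $m$ be the number of non-adjacent pairs in $U\times W$. Then the set $H$ of $(j-1)$-heavy edges of $G[U]$ satisfies the following.

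\textbf{(i)} $|H|\le s|U|$.

\textbf{(ii)} If $|W|\ge 2s$, then $|H|\le (j+1)sm/|W|$.
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of ordered $(j+1)$-cliques in $U$ whose first two vertices form an edge of $H$. By the definition of $H$,
\begin{equation}\label{many}
|\cQ|\ge 2|H|s^{j-1}.
\end{equation}
A vertex $x\in U$ occupies a given position in fewer than $s^j$ members of $\cQ$, since the edge $vx$ is not $j$-heavy. Hence $|\cQ|\le s^j|U|$, which together with (\ref{many}) gives \textbf{(i)}.

For \textbf{(ii)} we count the pairs $(Q,w)\in\cQ\times W$. No edge of $H$ is $j$-heavy in $G$, so there are at most $2|H|s^j\le s|\cQ|$ pairs in which $w$ is adjacent to all of $Q$. Each remaining pair can be obtained by choosing a non-adjacent pair $(x,w)\in U\times W$, then the position of $x$ in $Q$, and then the rest of $Q$ in fewer than $s^j$ ways. Therefore
\[|\cQ|\,(|W|-s)\le m(j+1)s^j.\]
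By (\ref{many}) and $|W|-s\ge |W|/2$, the left side is at least $|H||W|s^{j-1}$, proving \textbf{(ii)}.
\end{proof}

The second lemma will take care of the case where the algorithm produces a small part.

\begin{lemma}\label{small}
If a complete $k$-partite graph $T$ on $n$ vertices has a part $A$ with $|A|<\alpha n$, then $e_r(T)\le t-\alpha n^{r+1}$.
\end{lemma}

\begin{proof}
Let $B$ be a largest part, so $|B|\ge n/k$, and move $\lfloor |B|/2\rfloor$ vertices from $B$ to $A$. The degree of every vertex originally in $B$ grows by at least
\[\lfloor |B|/2\rfloor-|A|\ge \frac{n}{2k}-\frac12-\frac{n}{18k}\ge\frac{n}{3k}.\]
As $(x+y)^r\ge x^r+y^r$ for $x,y\ge 0$, the contribution of these vertices to $e_r$ grows by at least $\frac nk(\frac{n}{3k})^r=3\alpha n^{r+1}$. The vertices originally in $A$ lose at most $\alpha n^{r+1}$ in total, and the other degrees do not change. The new graph is complete $k$-partite, so $e_r(T)+2\alpha n^{r+1}\le t$.
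\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $H_0$ be the set of $(k-1)$-heavy edges of $G$, and let $G_1=G-H_0$. For $i=1,\dots,k-1$, let $U_i$ be the neighborhood in $G_i$ of a vertex of maximum degree of $G_i$, let $H_i$ be the set of $(k-i-1)$-heavy edges of $G_i[U_i]$, and put
\[V_i=V(G_i)\setminus U_i,\qquad G_{i+1}=G_i[U_i]-H_i.\]
(If $G_i$ has no vertices, all of these are empty.) Then $G_i$ has no $(k-i)$-heavy edges. In particular, $G_k$ has no edges, and Lemma \ref{step} applies to step $i$ with $j=k-i$. Let $V_k=V(G_k)$, and let $T$ be the complete $k$-partite graph with parts $V_1,\dots,V_k$.

Put $G'=G-(H_0\cup\dots\cup H_{k-1})$ and $h'=|H_1|+\dots+|H_{k-1}|$. For $x\in V_i$, let $m(x)$ be the number of vertices of $V_1\cup\dots\cup V_{i-1}$ not adjacent to $x$ in $G'$. Then
\[M:=\sum_x m(x)=|E(T)\setminus E(G')|\ge |E(T)\setminus E(G)|.\]
The graph $G'[V_i\cup\dots\cup V_k]$ is a subgraph of $G_i$, in which every degree is at most $|V_{i+1}|+\dots+|V_k|$. Hence $d_{G'}(x)\le d_T(x)-m(x)$ for every vertex $x$. Putting back a deleted edge increases $e_r$ by at most $2rn^{r-1}$, so
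\begin{equation}\label{major}
e_r(G)\le\sum_x\big(d_T(x)-m(x)\big)^r+2r(h+h')n^{r-1}.
\end{equation}

Suppose first that $|V_i|\ge\alpha n$ for every $i$. Then $d_T(x)\ge \alpha n$ for every $x$, so the sum in (\ref{major}) is at most
\[\sum_x d_T(x)^{r-1}\big(d_T(x)-m(x)\big)\le t-\alpha^{r-1}Mn^{r-1}.\]
The non-adjacent pairs of $G_i$ between $U_i$ and $V_i$ belong to $E(T)\setminus E(G')$, and different steps give different pairs. Since $\alpha n\ge 2s$, summing \textbf{(ii)} of Lemma \ref{step} over the steps gives $h'\le k\eps M/\alpha$, that is, $2rh'\le\alpha^{r-1}M/2$. Thus $e_r(G)\le t+(2rh-\alpha^{r-1}M/2)n^{r-1}$. This implies (\ref{key}), as $\eps\le\alpha^{r-1}/2$.

Suppose now that $|V_i|<\alpha n$ for some $i$. The sum in (\ref{major}) is at most $e_r(T)\le t-\alpha n^{r+1}$ by Lemma \ref{small}, and \textbf{(i)} of Lemma \ref{step} gives $2rh'\le 2rk\eps n^2\le\alpha n^2/2$. Thus $e_r(G)\le t+(2rh-\alpha n^2/2)n^{r-1}$. As $\eps\le\alpha/2$, this implies (\ref{key}) with any graph on $V(G)$ in place of $T$. We take a complete $k$-partite graph whose parts have order at least $\lfloor n/k\rfloor\ge\eps n$.
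\end{proof}

\section{Forbidden non-bipartite graphs}\label{three}

In this section $\chi(F)=k+1$, $f=|V(F)|$, $b=\biex(n,F)$, and $n$ is sufficiently large. The implied constants depend only on $F$ and $r$. We write $K_j(f)$ for the complete $j$-partite graph with parts of order $f$.

The next lemma is essentially Corollary 8 of \cite{allen}, and the convexity argument in it goes back to Erd\H os \cite{erd64}. We state it with $b+1$ in place of $b$, because members of $\cD(F)$ may have isolated vertices.

\begin{lemma}[Allen, \cite{allen}]\label{few}
An $F$-free graph $G$ on $n$ vertices has $O(b+1)$ edges that are $(k-1)$-heavy.
\end{lemma}

\begin{proof}
The common neighborhood $N$ of a copy of $K_{k-1}(f)$ in $G$ induces a $\cD(F)$-free graph, since the other $k-1$ color classes of $F$ fit into that copy. If $|N|\ge f$, then $G[N]$ stays $\cD(F)$-free when we add isolated vertices, so it has at most $b$ edges. Hence $N$ always spans at most $b+f^2$ edges.

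Form random sets $X_1,\dots,X_{k-1}$ by drawing $f$ vertices for each, with all draws uniform and independent. Fix a $(k-1)$-heavy edge $xy$, and let $\cA$ be the set of ordered $(k-1)$-cliques in the common neighborhood of $x$ and $y$. Let $p_i$ be the probability that $X_1\times\dots\times X_{k-1}\subseteq\cA$ when only the first draw is kept in each of $X_{i+1},\dots,X_{k-1}$. Then $p_0=|\cA|/n^{k-1}\ge\eps^{k-1}$. Once the sets other than $X_i$ are given, the event says that every vertex of $X_i$ lies in a certain set, of order $\rho n$, say. By Jensen's inequality,
\[p_i=\mathbb E(\rho^f)\ge(\mathbb E\rho)^f=p_{i-1}^f,\qquad\text{so}\qquad p_{k-1}\ge p:=\eps^{(k-1)f^{k-1}}.\]
Some vertex is drawn twice with probability $O(1/n)$. Therefore, with probability at least $p/2$, the sets $X_i$ are the parts of a copy of $K_{k-1}(f)$ whose common neighborhood contains $x$ and $y$. Any outcome has this property for at most $b+f^2$ edges $xy$, so there are at most $2(b+f^2)/p$ edges that are $(k-1)$-heavy.
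\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the upper bound. Let $G$ be extremal, and take $h$ and $T$ from Theorem \ref{ineq}. By Lemma \ref{few} we have $h=O(b+1)$. If $b\ge 1$, then (\ref{key}) gives $e_r(G)\le t+O(bn^{r-1})$, as required.

Let $b=0$, which includes the color-critical case. Then some member of $\cD(F)$ has at most one edge, so adding an edge inside a part of $K_k(f)$ creates $F$. Complete $k$-partite graphs are $F$-free, thus $e_r(G)\ge t$, and (\ref{key}) gives $|E(T)\setminus E(G)|\le 2rh/\eps=O(1)$. The parts of $T$ have order at least $\eps n$, so each of them contains $f$ vertices that are adjacent in $G$ to everything outside that part. An edge of $G$ inside a part would create $F$ together with these $kf$ vertices. Hence $G\subseteq T$, and $e_r(G)\ge t\ge e_r(T)$ forces $G=T$ and $e_r(G)=t$.

For the lower bound, let $T^*$ be a complete $k$-partite graph on $n$ vertices with $e_r(T^*)=t$, and let $q\ge n/k$ be the order of its largest part. Take a $\cD(F)$-free graph with $n$ vertices and $b$ edges, and pass to a spanning bipartite subgraph with at least $b/2$ edges. By averaging, some $q$ vertices of this subgraph induce a graph $L$ with at least
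\[\frac b2\cdot\frac{q(q-1)}{n(n-1)}\ge\frac{b}{4k^2}\]
edges. Place $L$ into the largest part of $T^*$. The two sides of $L$ and the other $k-1$ parts form a proper $(k+1)$-coloring of the resulting graph. A copy of $F$ would inherit this coloring, and two of its classes would give a member of $\cD(F)$ in $L$. Hence the graph is $F$-free. By Lemma \ref{small}, every degree of $T^*$ is at least $\alpha n$, so each edge of $L$ increases $e_r$ by at least $(\alpha n)^{r-1}$. We obtain $\ex_r(n,F)\ge t+\alpha^{r-1}bn^{r-1}/(4k^2)$.
\end{proof}

\end{document}
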